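\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ah}{\mathcal{A}}
\newcommand{\Ds}{\mathscr{D}}
\newcommand{\Vh}{\mathcal{V}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\db}{\bar\partial}
\newcommand{\id}{\mathrm{id}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\triv}{\underline{\mathbb{C}}}
\newcommand{\tg}{\widetilde g}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short construction of the Hodge filtered pushforward]{A short construction of the pushforward in Hodge filtered complex cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

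\begin{abstract}
We give a short proof of the theorem of Haus and Quick that Hodge filtered complex cobordism has functorial pushforwards along all proper holomorphic maps, satisfying transverse base change and the projection formula. A partition of unity yields a connection on the stable normal bundle for which the naive direct image of cycles respects the Hodge filtration. No group of orientations and no correction term are needed, and the three properties are checked directly on cycles. The construction also shows that the Bott orientation of every holomorphic map has a representative with vanishing Chern--Simons term, which answers a question of Haus and Quick.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

An analytic cycle of codimension $p$ on a compact K\"ahler manifold $X$ has a class in the Deligne cohomology group $H^{2p}_{\mathcal D}(X;\Z(p))$. This class determines the integral cohomology class of the cycle and, when the latter vanishes, its Abel--Jacobi invariant (see \cite[\S 12]{Voisin}). Karoubi \cite{Karoubi} refined complex $K$-theory in the same spirit, and Hopkins and Quick \cite{HoQ} did so for all rationally even cohomology theories. For complex cobordism they also obtained transfers along projective morphisms of smooth varieties. Haus and Quick then gave a geometric model $MU^n(p)(X)$ for the Hodge filtered cobordism of any complex manifold \cite{HQ1}, and proved that it has pushforwards along all proper holomorphic maps \cite{HQ2}. Our purpose is to give a simpler proof of this last result.

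A class in $MU^n(p)(X)$ is represented by a pair $(z,h)$. Here $z$ is a proper complex-oriented map $f\colon Z\to X$ with a connection on its stable normal bundle $N_f$, and $h$ is a current. For a fixed multiplicative characteristic form $K$, the current $(2\pi i)^pf_*K(N_f)-\dd h$ is required to be smooth and to lie in the step $F^p$ of the Hodge filtration. The theorem in question is \cite[Theorem 1.1]{HQ2}, which we state in the detailed form of \cite[Theorem 5.12]{HQ2}.

\begin{theorem}\label{thm:main}
Every proper holomorphic map $g\colon X\to Y$ of complex manifolds determines homomorphisms
\[
g_*\colon MU^n(p)(X)\to MU^{n+2d}(p+d)(Y),\qquad d=\dim_\C Y-\dim_\C X,
\]
for all integers $n$ and $p$. They lift the pushforward in complex cobordism and have the following properties.
\begin{enumerate}
\item[(i)] We have $\id_*=\id$ and $(g_2\circ g_1)_*=g_{2*}\circ g_{1*}$.
\item[(ii)] If $k\colon Y'\to Y$ is holomorphic and transverse to $g$, and
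\begin{equation}\label{eq:square}
\vcenter{\xymatrix{X'\ar[r]^{k'}\ar[d]_{g'}&X\ar[d]^g\\ Y'\ar[r]_k&Y}}
\end{equation}
is cartesian, then $k^*g_*=g'_*k'^*$.
\item[(iii)] We have $g_*(g^*y\cdot x)=y\cdot g_*x$ for $x\in MU^*(*)(X)$ and $y\in MU^*(*)(Y)$.
\end{enumerate}
\end{theorem}

There is an obvious candidate for $g_*$. Choose a connection on a bundle $N$ representing the stable normal bundle of $g$, write $\tg=(g,N)$, and set
\begin{equation}\label{eq:naive}
g_*[z,h]=\bigl[\,\tg\circ z,\ (2\pi i)^d g_*(K(N)\wedge h)\,\bigr].
\end{equation}
For this to make sense we need $K(N)\in F^0$. That would be easy to arrange if $N$ were holomorphic, but in general the normal bundle is only a difference $g^*TY-TX$ of holomorphic bundles. The proof in \cite{HQ2}, the only one we know of, therefore follows the pattern of differential cobordism \cite{BSSW}. It introduces a form $\sigma$ with $K(N)-\dd\sigma\in F^0$ and adds a term involving $\sigma$ to \eqref{eq:naive}. It organizes the pairs $(N,\sigma)$ into a Grothendieck group of orientations with a twisted addition, carries the extra term through the proofs of (i)--(iii), and finally singles out a canonical orientation.

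We show that \eqref{eq:naive} works as it stands. A partition of unity exhibits $TX$ as a summand of a trivial bundle $TX\oplus TX^\perp$ in such a way that the connection induced on $TX$ is compatible with the holomorphic structure. By a symmetry argument, $K$ is identically $1$ along the segment from the sum of the two induced connections to the trivial connection. We may therefore take $N=TX^\perp\oplus g^*TY$. The same observation lets us cancel holomorphic summands, and this gives both independence of choices and base change. We also do without the currential cobordism groups of \cite[\S 2.3]{HQ2} and their long exact sequence. A single regularization lemma assigns a class in $MU^*(*)(Y)$ to the right-hand side of \eqref{eq:naive}, and it controls the wave front sets needed for (ii).

Several ideas come from earlier work. The symmetry argument is that of Simons and Sullivan \cite[Lemma 1.16]{SS}, who used it to remove the auxiliary form from the cycles of differential $K$-theory (see also \cite{PT} for noncompact manifolds). Our embedding is an elementary substitute for the universal connections of Narasimhan and Ramanan \cite{NR} on which they rely. The use of currents and of Bott connections, and the reduction of (iii) to external products, are taken from \cite{HQ2}. Lemma \ref{lem:bott} is a version of \cite[Theorem 6.7]{Karoubi} and \cite[Theorem 5.6]{HQ2}, and Lemma \ref{lem:smoothing} is a version of the Poincar\'e lemma with fixed wave front set of Burgos Gil and Li\c{t}canu \cite[\S 4]{BL}. We prove all of these lemmas. Apart from standard facts on currents, elliptic operators and normal bundles, we assume only the construction of the groups $MU^n(p)(X)$, with their pullbacks and products, from \cite{HQ1}.

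In section \ref{sec:cycles} we recall this material and prove the regularization lemma. In section \ref{sec:admissible} we construct the connections, and in section \ref{sec:push} we prove Theorem \ref{thm:main}. In section \ref{sec:comparison} we check that our pushforward equals that of \cite{HQ2} and answer the question raised in \cite[Remark 6.11]{HQ2}.

\section{Hodge filtered cobordism and currential cycles}\label{sec:cycles}

We first fix notation and recall the definitions of \cite[\S 2]{HQ1}. We then explain how a cycle that fails the smoothness condition still defines a class. All manifolds are second countable and of pure dimension.

\subsection{Currents}

Let $\Vh_*=MU_*\otimes\C$. We write $\Ah^n(X)=\bigoplus_j\Ah^{n+2j}(X;\Vh_{2j})$ for the smooth $\Vh_*$-valued forms of total degree $n$, and $\Ds^n(X)$ for the corresponding currents. On a complex manifold $X$, a form or current lies in $F^p$ if, for every $j$, each term of its $\Vh_{2j}$-component contains at least $p+j$ differentials of holomorphic coordinates. We use the same definition on $\R\times X$, where the differential $\dd t$ of the real coordinate is not counted. The filtration is multiplicative and stable under $\dd$. Direct image along a proper holomorphic map of complex codimension $d$ commutes with $\dd$ and sends $F^p\Ds^n$ to $F^{p+d}\Ds^{n+2d}$.

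We call a current $T$ on $Y$ \emph{transverse} to a map $k\colon Y'\to Y$ if $(Dk_{y'})^*\eta\neq0$ for every $y'$ and every covector $\eta$ at $k(y')$ in the wave front set $\WF(T)$. We need three standard facts.
\begin{enumerate}
\item[(C1)] Pullback of forms extends by continuity to currents transverse to $k$ \cite[Theorem 8.2.4]{Ho1}. It commutes with $\dd$ and with multiplication by forms, and it preserves $F^p$ if $k$ is holomorphic.
\item[(C2)] Let $f$ be proper and oriented. If $\eta\in\WF(f_*T)$ is a covector at $y$, then for some $x\in f^{-1}(y)$ the covector $(Df_x)^*\eta$ is zero or lies in $\WF(T)$ (see \cite[\S 8.2]{Ho1} or \cite[\S 4]{BL}).
\item[(C3)] For the transverse square \eqref{eq:square} we have $k^*g_*T=g'_*k'^*T$ whenever both sides are defined by (C1) \cite[Theorem 2.27]{HQ1}.
\end{enumerate}
In (C3) it suffices that $T$ be transverse to $k'$. Indeed, suppose that $\eta\ne0$ is a covector at $k(y')=g(x)$ killed by $(Dk)^*$. Then $(Dg)^*\eta$ is nonzero by transversality and is killed by $(Dk')^*$. It is therefore not in $\WF(T)$, and (C2) gives $\eta\notin\WF(g_*T)$.

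\begin{lemma}\label{lem:smoothing}
Let $X$ be a complex manifold, and let $T\in F^p\Ds^n(X)$ be such that $\dd T$ is smooth. Then there is an $r\in F^p\Ds^{n-1}(X)$ such that $T-\dd r$ is smooth and $\WF(r)\subset\WF(T)$.
\end{lemma}

\begin{proof}
We may assume that $T$ has scalar coefficients. We use descending induction on $p$, the case $p>\dim_\C X$ being trivial. Let $S$ be the component of $T$ of type $(p,n-p)$. Then $\db S$ is a component of $\dd T$, so it is smooth.

Choose a hermitian metric. The elliptic operator $\square=\db\db^*+\db^*\db$ has a properly supported pseudodifferential parametrix, and such operators do not enlarge wave front sets \cite[\S 18.1]{Ho3}. Hence there is a current $u$ of type $(p,n-p)$ with $S-\square u$ smooth and $\WF(u)\subset\WF(T)$. Since $\square\db u=\db\square u$ is smooth, so is $\db u$. Thus $S-\db s$ is smooth for $s=\db^*u\in F^p$.

It follows that $T-\dd s$ differs by a smooth form from $T'=T-S-\partial s\in F^{p+1}$. In particular $\dd T'$ is smooth and $\WF(T')\subset\WF(T)$. The induction hypothesis provides a current $r'$ for $T'$, and we take $r=s+r'$.
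\end{proof}

\subsection{Hodge filtered cobordism groups}\label{sec:groups}

From now on a \emph{bundle} is a smooth complex vector bundle with a connection, not necessarily unitary. Sums and pullbacks carry the induced connections, and the trivial bundle $\triv^l$ carries $\dd$. The multiplicative sequence fixed in \cite{HQ1} assigns to a bundle $E$ a closed form $K(E)\in\Ah^0$ with constant term $1$. Its $\Vh_{2j}$-component is a polynomial in the Chern forms which is homogeneous of degree $j$ in the curvature, and $K(E\oplus E')=K(E)\wedge K(E')$.

A \emph{stable isomorphism} between two vector bundles is an isomorphism defined after adding trivial bundles, possibly of different ranks, and taken up to homotopy and further stabilization. It need not respect connections. A \emph{geometric cycle} $z=(f,N_f)$ on $X$ consists of a proper smooth map $f\colon Z\to X$, a bundle $N_f$, and a real stable isomorphism $TZ\oplus N_f\to f^*TX$, which is the complex orientation. After stabilizing, the latter is given by splitting an exact sequence
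\begin{equation}\label{eq:normal}
0\to TZ\xrightarrow{(Df,\alpha)}f^*TX\oplus\underline{\R}^l\to N_f\to0 .
\end{equation}
Geometric cycles can be pulled back along transverse maps, multiplied externally, and composed by the rule $(g,N)\circ(f,N_f)=(g\circ f,N_f\oplus f^*N)$. Composition is associative and commutes with pullbacks and external products \cite[\S 3]{BSSW}.

We also write $z$ for an element of the group generated by isomorphism classes of geometric cycles of real codimension $n$, with disjoint union as sum. Put
\[
\phi^p(z)=(2\pi i)^pf_*K(N_f)\in\Ds^n(X).
\]
This current is closed. A \emph{bordism datum} is a geometric cycle $b$ on $\R\times X$ transverse to $\{0,1\}\times X$. Let $\partial b$ be its restriction to $t=1$ minus its restriction to $t=0$. Let $\psi^p(b)\in\Ds^{n-1}(X)$ be the integral of $\phi^p(b)$ over $[0,1]$, with the sign convention for which $\dd\psi^p(b)=\phi^p(\partial b)$.

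\begin{defn}[\cite{HQ1}]\label{def:MU}
A \emph{Hodge filtered cycle} of degree $(n,p)$ is a pair $(z,h)$, with $z$ of codimension $n$ and $h\in\Ds^{n-1}(X)/\dd\Ds^{n-2}(X)$, such that
\[
R(z,h):=\phi^p(z)-\dd h\in F^p\Ah^n(X).
\]
The group $MU^n(p)(X)$ is the group of these cycles modulo the cycles $(\partial b,\psi^p(b))$ for bordism data $b$ and the cycles $(0,\omega)$ for $\omega\in F^p\Ah^{n-1}(X)$.
\end{defn}

As usual, $N_f$ is identified with its stabilizations. The choice of a sequence \eqref{eq:normal} does not affect the class $[z,h]$, since a homotopy gives a cylinder $b$ with constant connection, for which $\psi^p(b)=0$.

Let $k\colon X'\to X$ be holomorphic. By \cite[\S 2.7]{HQ1}, every class on $X$ has a representative with $z$ and $h$ transverse to $k$, and on any such representative the functorial pullback is given by
\begin{equation}\label{eq:pull}
k^*[z,h]=[k^*z,k^*h].
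\end{equation}
By \cite[\S 2.8]{HQ1}, classes $[z_1,h_1]$ of degree $(m,q)$ and $[z,h]$ of degree $(n,p)$ have a natural external product
\begin{equation}\label{eq:prod}
[z_1,h_1]\times[z,h]=\bigl[z_1\times z,\ h_1\otimes\phi^p(z)+(-1)^mR(z_1,h_1)\otimes h\bigr].
\end{equation}
The current is written there as $h_1\otimes R(z,h)+(-1)^m\phi^q(z_1)\otimes h$, which differs from ours by the exact current $(-1)^m\dd(h_1\otimes h)$. The ring structure is $y\cdot x=\Delta^*(y\times x)$, where $\Delta$ is the diagonal.

\subsection{Currential representatives}

Following \cite{HQ2}, we call $(z,h)$ a \emph{currential cycle} if we only have $R(z,h)\in F^p\Ds^n(X)$. Since $R(z,h)$ is closed, Lemma \ref{lem:smoothing} gives an $r\in F^p\Ds^{n-1}(X)$ such that $(z,h+r)$ is a Hodge filtered cycle. For any such $r$ we put
\[
[z,h]:=[z,h+r]\in MU^n(p)(X).
\]

\begin{lemma}\label{lem:currential}
The class $[z,h]$ is well defined, is additive in $(z,h)$, and depends on $h$ only modulo $F^p\Ds^{n-1}(X)$. Formula \eqref{eq:pull} holds for currential cycles with $z$ and $h$ transverse to $k$. Formula \eqref{eq:prod} holds when the second factor is a currential cycle.
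\end{lemma}

\begin{proof}
The difference of two choices of $r$ has smooth differential. By Lemma \ref{lem:smoothing} it lies in $\dd\Ds^{n-2}(X)+F^p\Ah^{n-1}(X)$. This proves the first sentence.

If $z$ is transverse to $k$, then so is $\phi^p(z)$, by (C2). If $h$ is transverse to $k$ as well, then so are $R(z,h)$ and the current $r$ given by Lemma \ref{lem:smoothing}. Hence $k^*[z,h]=[k^*z,k^*h+k^*r]=[k^*z,k^*h]$, because $k^*r\in F^p$. Finally, replacing $h$ by $h+r$ changes the current in \eqref{eq:prod} by $(-1)^mR(z_1,h_1)\otimes r\in F^{p+q}$.
\end{proof}

\section{Admissible connections on the stable normal bundle}\label{sec:admissible}

We now construct the connections for which \eqref{eq:naive} works. All bundles in this section live on complex manifolds. A smooth family of connections $\nabla_t$ on a vector bundle over $X$ defines a connection $\overline\nabla=\dd t\,\partial_t+\nabla_t$ on its pullback to $\R\times X$.

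\begin{defn}\label{def:admissible}
The family $\nabla_t$ is an \emph{$F^0$-path} from $\nabla_0$ to $\nabla_1$ if $K(\overline\nabla)\in F^0\Ah^0(\R\times X)$. A complex stable isomorphism of bundles is \emph{admissible} if it has a representative under which the connections of source and target are joined by an $F^0$-path.
\end{defn}

An $F^0$-path can be reversed, reparametrized so as to be constant near its ends, and pulled back along holomorphic maps. Two such paths can be concatenated, and since $K$ is multiplicative their direct sum is again an $F^0$-path. Admissible stable isomorphisms are therefore closed under inverses, composition, direct sums and holomorphic pullback. The identity $1_E$ is admissible if and only if $K(E)\in F^0$.

A \emph{Bott connection} on a holomorphic vector bundle is a connection with $(0,1)$-part $\db$. We equip every holomorphic bundle with a Bott connection. The first part of the next lemma shows that the choice is immaterial.

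\begin{lemma}\label{lem:bott}
\begin{enumerate}
\item[(a)] Any two Bott connections on a holomorphic bundle $H$ are joined by an $F^0$-path. Both $K(H)$ and $K(H)^{-1}$ lie in $F^0$.
\item[(b)] If $0\to H'\to H\to H''\to0$ is an exact sequence of holomorphic bundles, then every smooth splitting $H'\oplus H''\to H$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take the linear path. In a holomorphic frame, the connection matrix of $\overline\nabla$ has entries in the differential ideal generated by the $(1,0)$-forms of $X$. The same then holds for its curvature, and so $K(\overline\nabla)\in F^0$. In particular $K(H)\in F^0$. Its inverse is the finite sum $\sum_j(1-K(H))^j$, which lies in $F^0$ too.

(b) Under the splitting, the operator $\db$ of $H$ is block upper triangular. Its off-diagonal entry $\beta$ is a $(0,1)$-form with values in $\mathrm{Hom}(H'',H')$. Let $\nabla'$ and $\nabla''$ be the Bott connections of $H'$ and $H''$, and put
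\[
\nabla_t=\begin{pmatrix}\nabla'&t\beta\\0&\nabla''\end{pmatrix}.
\]
The curvature of $\overline\nabla$ is block upper triangular, with the curvatures of $\nabla'$ and $\nabla''$ on the diagonal. Hence $K(\overline\nabla)=K(H')\wedge K(H'')\in F^0$. Since $\nabla_1$ is a Bott connection on $H$, we conclude by (a).
\end{proof}

The following lemma is the heart of the proof.

\begin{lemma}\label{lem:complement}
For every holomorphic bundle $H$ there are a bundle $H^\perp$ with $K(H^\perp)\in F^0$ and an admissible isomorphism $\varepsilon\colon H\oplus H^\perp\to\triv^l$.
\end{lemma}

\begin{proof}
Every open cover of a manifold has a refinement consisting of finitely many families of pairwise disjoint open sets \cite[Chapter I, \S 1]{GHV}. Hence there is a finite cover by open sets $U_a$, possibly disconnected, with holomorphic trivializations $\tau_a$ of $H|_{U_a}$. Choose smooth real functions $\rho_a$ supported in $U_a$ with $\sum_a\rho_a^2=1$. Define
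\[
\iota\colon H\to\triv^l,\quad v\mapsto(\rho_a\tau_av)_a,
\qquad
\pi\colon\triv^l\to H,\quad (w_a)_a\mapsto\sum_a\rho_a\tau_a^{-1}w_a .
\]
Then $\pi\iota=1$, so with $H^\perp=\ker\pi$ we obtain an isomorphism $\varepsilon\colon H\oplus H^\perp\to\triv^l$. Write the trivial connection as $\dd=\nabla_0+A$, where $\nabla_0=\nabla\oplus\nabla^\perp$ is block diagonal and $A$ is off-diagonal. We give $H^\perp$ the connection $\nabla^\perp$. Since $\sum_a\rho_a\dd\rho_a=0$, we have
\[
\nabla=\pi\circ\dd\circ\iota=\sum_a\rho_a^2\;\tau_a^{-1}\circ\dd\circ\tau_a ,
\]
and this is a Bott connection on $H$.

Now let $\nabla_t=\nabla_0+tA$. The diagonal and off-diagonal parts of the equation $(\nabla_0+A)^2=0$ are $\nabla_0^2=-A\wedge A$ and $[\nabla_0,A]=0$. Hence $\overline\nabla$ has curvature
\[
\dd t\wedge A+(t^2-1)\,A\wedge A .
\]
Conjugation by $1_H\oplus(-1_{H^\perp})$ changes the sign of the first term and fixes the second. As $K$ is invariant under conjugation, $K(\overline\nabla)$ has no $\dd t$-component. Being closed, it is then independent of $t$, and evaluating at $t=1$ gives $K(\overline\nabla)=1$. Thus $\varepsilon$ is admissible. Evaluating at $t=0$ gives $K(H^\perp)=K(\nabla)^{-1}\in F^0$.
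\end{proof}

\begin{lemma}\label{lem:cancel}
Let $v\colon E\to E'$ be a stable isomorphism of bundles and let $H$ be holomorphic. If $1_H\oplus v$ is admissible, then so is $v$.
\end{lemma}

\begin{proof}
Since $K(H\oplus E)$, $K(H\oplus E')$ and $K(H)^{-1}$ lie in $F^0$, so do $K(E)$ and $K(E')$. Hence each factor on the right-hand side of
\[
1_{\triv^l}\oplus v=(\varepsilon\oplus1_{E'})\circ(1_H\oplus1_{H^\perp}\oplus v)\circ(\varepsilon\oplus1_E)^{-1}
\]
is admissible.
\end{proof}

The complex orientation of a holomorphic map $g\colon X\to Y$ is represented by any bundle $N$ with a complex stable isomorphism $\theta\colon TX\oplus N\to g^*TY$. By the uniqueness of the stable normal bundle, two representatives $(N,\theta)$ and $(N',\theta')$ are identified by a stable isomorphism $v\colon N\to N'$ with $\theta'\circ(1_{TX}\oplus v)=\theta$.

\begin{defn}
We call $N$ an \emph{admissible normal bundle} of $g$ if $\theta$ is admissible.
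\end{defn}

In that case $K(TX)\wedge K(N)\in F^0$, and hence $K(N)\in F^0$.

\begin{prop}\label{prop:normal}
\begin{enumerate}
\item[(a)] Every holomorphic map has an admissible normal bundle, and the identification $v$ between any two of them is admissible.
\item[(b)] If $N_1$ and $N_2$ are admissible normal bundles of $g_1\colon X_1\to X_2$ and $g_2\colon X_2\to X_3$, then $N_1\oplus g_1^*N_2$ is an admissible normal bundle of $g_2\circ g_1$.
\item[(c)] In the transverse square \eqref{eq:square}, if $N$ is an admissible normal bundle of $g$, then $k'^*N$ is an admissible normal bundle of $g'$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Take $N=TX^\perp\oplus g^*TY$ and $\theta=\varepsilon\oplus1$, using Lemma \ref{lem:complement}. For the second claim, apply Lemma \ref{lem:cancel} to $1_{TX}\oplus v=\theta'^{-1}\circ\theta$.

(b) The stable isomorphism attached to the composite is $g_1^*\theta_2\circ(\theta_1\oplus1)$.

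(c) We pull all bundles back to $X'$ without changing their names. By transversality, the sequence of holomorphic bundles
\[
0\to TX'\to TY'\oplus TX\xrightarrow{Dk-Dg}TY\to0
\]
is exact. Let $s\colon TY\oplus TX'\to TY'\oplus TX$ be a splitting, and let $\theta'\colon TX'\oplus N\to TY'$ be the stable isomorphism attached to the pullback of $(g,N)$. Up to the order of the summands, $1_{TY}\oplus\theta'$ is the composite
\[
TY\oplus TX'\oplus N\xrightarrow{s\oplus1}TY'\oplus TX\oplus N\xrightarrow{1\oplus\theta}TY'\oplus TY .
\]
To see this, present $\theta$ by a complex sequence as in \eqref{eq:normal}, with quotient map $u\colon TY\oplus\triv^l\to N$. By definition, $\theta'$ is presented by $u\circ(Dk\oplus1)$. Up to shears and a sign on $TY$, which are homotopic to the identity, both maps are then splittings of the exact sequence
\[
0\to TX'\to TY'\oplus TY\oplus\triv^l\to TY\oplus N\to0
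\]
with quotient map $(y',y,w)\mapsto(Dk(y')-y,\,u(y,w))$. So they are homotopic.

The composite is admissible by Lemma \ref{lem:bott}(b). Hence $\theta'$ is admissible by Lemma \ref{lem:cancel}.
\end{proof}

\section{Pushforward along proper holomorphic maps}\label{sec:push}

We can now define the pushforward and prove its properties. Let $g\colon X\to Y$ be proper and holomorphic of complex codimension $d$. Choose an admissible normal bundle $N$, and let $\tg=(g,N)$ be the resulting geometric cycle on $Y$. For a current $T$ on $X$ put
\[
g_!T=(2\pi i)^d\,g_*(K(N)\wedge T).
\]
Since $K(N)$ is closed, even and in $F^0$, the map $g_!$ commutes with $\dd$ and sends $F^p\Ds^n(X)$ to $F^{p+d}\Ds^{n+2d}(Y)$. The multiplicativity of $K$ and the projection formula for currents give
\begin{equation}\label{eq:phi}
\phi^{p+d}(\tg\circ z)=g_!\phi^p(z),\qquad
\psi^{p+d}\bigl((\id_\R\times\tg)\circ b\bigr)=g_!\psi^p(b).
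\end{equation}

\begin{prop}\label{prop:push}
There is a homomorphism $g_*\colon MU^n(p)(X)\to MU^{n+2d}(p+d)(Y)$ such that
\begin{equation}\label{eq:push}
g_*[z,h]=[\tg\circ z,\ g_!h]
\end{equation}
for every currential cycle $(z,h)$. It does not depend on the choice of $N$.
\end{prop}

\begin{proof}
By \eqref{eq:phi} we have $R(\tg\circ z,g_!h)=g_!R(z,h)\in F^{p+d}$. So the right-hand side of \eqref{eq:push} is defined. By Lemma \ref{lem:currential} it is additive, and it vanishes on $(0,r)$ for $r\in F^p\Ds^{n-1}(X)$. By \eqref{eq:phi}, the relation given by a bordism datum $b$ is sent to the relation given by $(\id_\R\times\tg)\circ b$. This proves the first claim.

Now consider two choices $\tg_0$ and $\tg_1$. By Proposition \ref{prop:normal}(a) we may assume, after stabilizing, that they differ only in the connections $\nabla_0$ and $\nabla_1$ on $N$, and that these are joined by an $F^0$-path $\nabla_t$. Put
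\[
c=\int_{[0,1]}K(\overline\nabla)\in F^0\Ah^{-1}(X),\qquad\text{so that}\qquad \dd c=K(\nabla_1)-K(\nabla_0).
\]
For $z=(f,N_f)$, let $b$ be the cylinder $\id_\R\times(g\circ f)$, with the constant connection on $N_f$ and the family $f^*\nabla_t$ on $f^*N$. We extend this additively in $z$. Then
\[
\partial b=\tg_1\circ z-\tg_0\circ z,\qquad
\psi^{p+d}(b)=(2\pi i)^dg_*\bigl(c\wedge\phi^p(z)\bigr).
\]
The two versions of \eqref{eq:push} differ by the class of $\bigl(\partial b,\,(2\pi i)^dg_*(\dd c\wedge h)\bigr)$, and
\[
\dd c\wedge h=c\wedge\phi^p(z)+\dd(c\wedge h)-c\wedge R(z,h).
\]
The second term is exact and the third lies in $F^p$. Hence the difference is $[\partial b,\psi^{p+d}(b)]=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
On the underlying complex-oriented maps, \eqref{eq:push} is composition with $g$. Thus $g_*$ lifts the pushforward in complex cobordism \cite{Quillen}. By Proposition \ref{prop:push}, we may use whichever admissible normal bundles are convenient.

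(i) For the identity we take $N=0$. For $g=g_2\circ g_1$ we take $\tg=\tg_2\circ\tg_1$, as Proposition \ref{prop:normal}(b) permits. Then $K(N)=K(N_1)\wedge g_1^*K(N_2)$, so $g_!=g_{2!}\circ g_{1!}$. Now \eqref{eq:push} gives $g_*=g_{2*}\circ g_{1*}$.

(ii) We take $\tg'=k^*\tg$, as Proposition \ref{prop:normal}(c) permits. Represent a class on $X$ by $(z,h)$ with $z$ and $h$ transverse to $k'$. Then $\tg\circ z$ is transverse to $k$, with pullback $\tg'\circ k'^*z$. By (C3) and the observation following it, $g_!h$ is transverse to $k$, with pullback $g'_!k'^*h$. Lemma \ref{lem:currential} gives
\[
k^*g_*[z,h]=[\tg'\circ k'^*z,\ g'_!k'^*h]=g'_*k'^*[z,h].
\]

(iii) The map $G=\id_Y\times g$ is the base change of $g$ along the second projection $Y\times Y\to Y$. We give it the pullback of $N$, so that
\[
\widetilde G\circ(z_1\times z)=z_1\times(\tg\circ z),\qquad G_!(S\otimes T)=S\otimes g_!T .
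\]
Applying this to \eqref{eq:prod}, and using \eqref{eq:phi} and Lemma \ref{lem:currential}, we get $G_*(y\times x)=y\times g_*x$. The square
\[
\xymatrix{X\ar[rr]^-{(g,\id_X)}\ar[d]_g&&Y\times X\ar[d]^G\\ Y\ar[rr]_-{\Delta}&&Y\times Y}
\]
is cartesian and transverse. Hence (ii) yields
\[
y\cdot g_*x=\Delta^*G_*(y\times x)=g_*(g,\id_X)^*(y\times x)=g_*(g^*y\cdot x).\qedhere
\]
\end{proof}

\section{The Bott orientation and fundamental classes}\label{sec:comparison}

We close by comparing our construction with that of Haus and Quick. Their group of orientations \cite[Definition 3.1]{HQ2} is generated by triples $(E,\nabla,\sigma)$ with $K(\nabla)-\dd\sigma\in F^0$, where $\sigma\in\Ah^{-1}(X)$ is taken modulo $F^0$ and exact forms. The \emph{Bott orientation} of $g\colon X\to Y$ is the class $[g^*TY,\nabla_Y,0]-[TX,\nabla_X,0]$ for Bott connections $\nabla_Y$ and $\nabla_X$ \cite[Definition 5.9]{HQ2}. They find a representative with $\sigma=0$ when $g$ is an embedding or $X$ is projective, and they leave the general case open in \cite[Remark 6.11]{HQ2}.

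\begin{prop}\label{prop:comparison}
Let $g$ be a holomorphic map, and let $N$ be an admissible normal bundle of $g$ with connection $\nabla$. Then $(N,\nabla,0)$ represents the Bott orientation of $g$. If $g$ is proper, then $g_*$ equals the pushforward of \cite[Theorem 5.12]{HQ2}.
\end{prop}

\begin{proof}
By the defining relations of the group of orientations, the class $[E,\nabla,0]$ is additive for direct sums and vanishes for trivial bundles. It is also invariant under any isomorphism whose Chern--Simons form $\int_{[0,1]}K(\overline\nabla)$ lies in $F^0$. Hence it is invariant under admissible stable isomorphisms. Applied to $\theta$, this gives
\[
[TX,\nabla_X,0]+[N,\nabla,0]=[g^*TY,\nabla_Y,0].
\]
For $\sigma=0$, the formula of \cite[Definition 4.1]{HQ2} is \eqref{eq:push}, once the powers of $2\pi i$ suppressed there are restored. Finally, the currential cycles $(z,h)$ and $(z,h+r)$ with $r\in F^p\Ds^{n-1}$ are equivalent in \cite[\S 2.3]{HQ2}. So a currential cycle defines the same class there as it does here.
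\end{proof}

\begin{remark}
In particular, the Hodge filtered fundamental class of an arbitrary proper holomorphic map $g\colon X\to Y$ is represented by a currential cycle whose current is zero:
\[
g_*(1)=\bigl[(g,\ TX^\perp\oplus g^*TY),\ 0\bigr]\in MU^{2d}(d)(Y).
\]
\end{remark}

\begin{thebibliography}{BSSW09}

\bibitem[BL10]{BL}
J.~I. Burgos Gil and R.~Li\c{t}canu, \emph{Singular Bott--Chern classes and the arithmetic Grothendieck--Riemann--Roch theorem for closed immersions}, Doc. Math. \textbf{15} (2010), 73--176.

\bibitem[BSSW09]{BSSW}
U.~Bunke, T.~Schick, I.~Schr\"oder and M.~Wiethaup, \emph{Landweber exact formal group laws and smooth cohomology theories}, Algebr. Geom. Topol. \textbf{9} (2009), 1751--1790.

\bibitem[GHV72]{GHV}
W.~Greub, S.~Halperin and R.~Vanstone, \emph{Connections, curvature, and cohomology, Vol.~I}, Academic Press, 1972.

\bibitem[HQ23]{HQ1}
K.~B. Haus and G.~Quick, \emph{Geometric Hodge filtered complex cobordism}, Adv. Math. \textbf{431} (2023); arXiv:2210.13259.

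\bibitem[HQ24]{HQ2}
K.~B. Haus and G.~Quick, \emph{Geometric pushforward in Hodge filtered complex cobordism and secondary invariants}, Doc. Math. \textbf{29} (2024), 457--509. Numbering follows arXiv:2303.15899.

\bibitem[HoQ15]{HoQ}
M.~J. Hopkins and G.~Quick, \emph{Hodge filtered complex bordism}, J. Topol. \textbf{8} (2015), 147--183.

\bibitem[H\"or85]{Ho3}
L.~H\"ormander, \emph{The analysis of linear partial differential operators III}, Springer, 1985.

\bibitem[H\"or90]{Ho1}
L.~H\"ormander, \emph{The analysis of linear partial differential operators I}, second edition, Springer, 1990.

\bibitem[Kar90]{Karoubi}
M.~Karoubi, \emph{Th\'eorie g\'en\'erale des classes caract\'eristiques secondaires}, $K$-Theory \textbf{4} (1990), 55--87.

\bibitem[NR61]{NR}
M.~S. Narasimhan and S.~Ramanan, \emph{Existence of universal connections}, Amer. J. Math. \textbf{83} (1961), 563--572.

\bibitem[PT14]{PT}
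V.~P. Pingali and L.~A. Takhtajan, \emph{On Bott--Chern forms and their applications}, Math. Ann. \textbf{360} (2014), 519--546.

\bibitem[Qui71]{Quillen}
D.~Quillen, \emph{Elementary proofs of some results of cobordism theory using Steenrod operations}, Adv. Math. \textbf{7} (1971), 29--56.

\bibitem[SS10]{SS}
J.~Simons and D.~Sullivan, \emph{Structured vector bundles define differential $K$-theory}, Quanta of maths, Clay Math. Proc. \textbf{11}, Amer. Math. Soc., 2010, 579--599. Numbering follows arXiv:0810.4935.

\bibitem[Voi02]{Voisin}
C.~Voisin, \emph{Hodge theory and complex algebraic geometry I}, Cambridge University Press, 2002.

\end{thebibliography}

\end{document}
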